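\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{problem}{Problem}
\newtheorem{theorem}[problem]{Theorem}
\newtheorem{prop}[problem]{Proposition}
\newtheorem{lema}[problem]{Lemma}
\newtheorem{defin}[problem]{Definition}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Graph associahedra and\\ Kantorovich-Rubinstein polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Jevti\'c, Jeli\'c and \v Zivaljevi\'c proved that the cyclohedron is dual to the Kantorovich-Rubinstein polytope of a quasi-metric with strict triangle inequality. We determine all graph associahedra that are combinatorially dual to a Kantorovich-Rubinstein polytope. Besides paths and cycles there are exactly two families of connected graphs, obtained from a path by joining a new vertex to one vertex or to two consecutive vertices. Their quasi-metrics are explicit, and cannot come from the standard realizations. We also show that the cyclohedron is the only nestohedron arising from a strict quasi-metric, and we describe all quasi-metrics that produce it. For graph associahedra realizability is decided by the faces of dimension at most $5$, while for general nestohedra there is no such bound.
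\end{abstract}

\section{Introduction}

A finite metric space $(X,\rho)$ determines two mutually polar polytopes. One is the unit ball $KR(\rho)$ of the transportation norm, and the other is the polytope $Lip(\rho)$ of $1$-Lipschitz functions modulo constants. Vershik \cite{V} proposed their combinatorial types as invariants of the space, see \cite{GP,DKM} for subsequent work. The definitions do not require $\rho$ to be symmetric. For quasi-metrics, the polytopes $Lip(\rho)$ are up to translation the alcoved polytopes of \cite{LP}, also called polytropes \cite{JK}.

\medskip
Jevti\'c, Jeli\'c and \v Zivaljevi\'c \cite[Section~5]{JJZ} constructed a quasi-metric, satisfying the strict triangle inequality, whose Lipschitz polytope is the cyclohedron $W_n$. The corresponding triangulation of the boundary of the root polytope also appears in the work of Ehrenborg, Hetyei and Readdy \cite{EHR}.

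\medskip
The cyclohedron is the graph associahedron of a cycle, and graph associahedra are examples of nestohedra. Which other members of these classes are Lipschitz polytopes? The answers known to us concern the standard realization as a Minkowski sum of simplices. Hatanaka \cite{H} proved that the facet vectors of a graph associahedron form a root system only for cycles. Lam and Postnikov \cite{LP} and Early, K\"uhne and Monin \cite{EKM} studied alcoved Minkowski sums, with the associahedron and the cyclohedron among the main examples. For standard realizations the question is easily settled (Proposition~\ref{prop:affine}), and the only connected graphs that occur are paths and cycles. This does not settle it for combinatorial types, because the same complex can be realized by many inequivalent fans \cite{CSZ,MP}.

\medskip
Our first result (Theorem~\ref{thm:A}) answers the combinatorial question for all graphs. {\em The graph associahedron of a connected graph is combinatorially a Lipschitz polytope if and only if the graph is a path, a cycle, or a path with one more vertex, joined to one vertex or to two consecutive vertices.} In particular all simply laced Dynkin diagrams occur. The new examples come from a system of facet normals different from the standard one. The other graphs are excluded by three forbidden faces, of dimensions $3$, $3$ and $5$.

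\medskip
The second result (Theorem~\ref{thm:B}) is a converse of the theorem of \cite{JJZ}. {\em Among all nestohedra, only the cyclohedron is combinatorially the Lipschitz polytope of a strict quasi-metric, and its realization has the standard normal fan.} The quasi-metrics in question are characterized by inequalities on four points. This completes the description of quasi-metrics of cyclohedral type proposed in \cite[Section~6]{JJZ}, and no labeling of the facets has to be prescribed.

\medskip
In Section~\ref{sec:general} we show that the local criterion of Theorem~\ref{thm:A} has no analogue for general nestohedra, which have minimal obstructions in all dimensions $k\geqslant 7$. We do not classify the nestohedra arising from non-strict quasi-metrics. This problem is recorded in Section~\ref{sec:concl}, after two consequences of our results.

\section{Preliminaries}

\subsection{Kantorovich-Rubinstein and Lipschitz polytopes}

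Let $X$ be a set of $n$ points and let $V_0(X)\subset\R^X$ be the space of vectors with coordinate sum zero. We view the {\em root} $e_{xy}=e_x-e_y$, $x\neq y$, as an arc from $x$ to $y$. A set of roots is linearly independent exactly when its arcs form a forest, and every spanning tree is a basis of the root lattice. The symbol $\langle\,\cdot\,\rangle$ denotes linear span, and congruences are taken modulo linear spans.

A {\em quasi-metric} is a function $\rho$ on $X\times X$ that vanishes on the diagonal, is positive elsewhere, and satisfies $\rho(x,z)\leqslant\rho(x,y)+\rho(y,z)$. It is {\em strict} if this inequality is strict for distinct $x,y,z$. The polytope
\[
Lip(\rho)=\{f\in\R^X/\R\mathbf 1\mid f(x)-f(y)\leqslant\rho(x,y)\mbox{ for all }x\neq y\}
\]
has dimension $n-1$, and its polar is $KR(\rho)={\rm Conv}\{e_{xy}/\rho(x,y)\}$. All $n(n-1)$ inequalities define facets if and only if $\rho$ is strict \cite[Section~3]{LP}.

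\begin{defin}
A polytope is of {\em Lipschitz type} if it is combinatorially isomorphic to $Lip(\rho)$ for some quasi-metric $\rho$.
\end{defin}

Suppose that the arcs of a strongly connected digraph on $X$ have positive lengths $h$. Then the inequalities $f(x)-f(y)\leqslant h(x,y)$, one for each arc, define $Lip(\rho)$, where $\rho(x,y)$ is the length of a shortest directed path from $x$ to $y$. Hence every full-dimensional polytope whose facet normals are roots is a translate of some $Lip(\rho)$. A face of $Lip(\rho)$ is again such a polytope, after we identify the points joined by arcs whose inequalities are tight on it. A product is obtained by gluing two digraphs at a point. So {\em faces and products of polytopes of Lipschitz type are of Lipschitz type}.

\subsection{Root realizations}

\begin{defin}
Let $K$ be a simplicial sphere of dimension $n-2$. A {\em root realization} of $K$ is a map $\lambda$ from its vertices to the roots in $V_0(X)$, $|X|=n$, such that $\lambda$ is linearly independent on each face, and each vector of $V_0(X)$ lies in the relative interior of the cone over exactly one face.
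\end{defin}

If $Lip(\rho)$ is simple, its normal fan is a root realization of $\partial KR(\rho)$. We use three properties of root realizations.

\begin{enumerate}
\item[(R1)] If $\sigma\in K$ and $w\notin\sigma$, then $\lambda(w)$ is not a non-negative combination of $\lambda(\sigma)$. So $\lambda$ is injective, and if $\{u,v\}$ is an edge then $\lambda(u)+\lambda(v)$ is neither zero nor a value of $\lambda$.
\item[(R2)] If $\sigma\in K$, then $\lambda$ modulo $\langle\lambda(\sigma)\rangle$ is a root realization of the link of $\sigma$. Indeed, passing to this quotient contracts the arcs of $\lambda(\sigma)$.
\item[(R3)] A root realization of a hexagon $v_1,\dots,v_6$ uses all six roots on three points, in their cyclic order. Therefore $\lambda(v_{i-1})+\lambda(v_{i+1})=\lambda(v_i)=-\lambda(v_{i+3})$.
\end{enumerate}

\subsection{An exchange lemma}

The next lemma is a variant of Batyrev's convexity criterion in terms of primitive relations \cite{B}. It does not assume that $\lambda$ defines a fan.

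\begin{lema}\label{lem:exchange}
Let $K$ be a flag simplicial sphere of dimension $n-2$. Assign to each vertex $w$ a root $\lambda(w)\in V_0(X)$, $|X|=n$, and a length $h(w)>0$, so that the resulting digraph on $X$ is strongly connected. Suppose that for any two non-adjacent vertices $u,v$ there are vertices $w_1,\dots,w_r$, $r\geqslant0$, with
\[
\lambda(u)+\lambda(v)=\sum_i\lambda(w_i)\qquad\mbox{and}\qquad h(u)+h(v)>\sum_i h(w_i).
\]
If $\rho$ is the shortest path quasi-metric, then $Lip(\rho)$ is simple and $\partial KR(\rho)\cong K$, where $w$ corresponds to the facet of $Lip(\rho)$ with normal $\lambda(w)$.
\end{lema}

\begin{pf}
The polytope $Lip(\rho)$ is given by the inequalities $f\cdot\lambda(w)\leqslant h(w)$. If those of two non-adjacent vertices $u,v$ were both tight at a point $f\in Lip(\rho)$, we would get
\[
h(u)+h(v)=\sum_i f\cdot\lambda(w_i)\leqslant\sum_i h(w_i),
\]
a contradiction. Since $K$ is flag, the inequalities tight at any point form a face of $K$. Hence exactly $n-1$ of them are tight at each vertex of $Lip(\rho)$. So $Lip(\rho)$ is simple and $\partial KR(\rho)$ is identified with a subcomplex of $K$. Both are spheres of dimension $n-2$, so they are equal.
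\end{pf}

\section{Preliminaries on nestohedra}

\subsection{Nested complexes and their links}

We recall some facts from \cite{CD,P,Z}. A {\em building set} on $S$ is a family $\B$ of non-empty subsets that contains the singletons and the union of any two intersecting members. Unless stated otherwise we assume that $\B$ is {\em connected}, meaning $S\in\B$. The general case gives products of the polytopes below. Members of $\B$ other than $S$ are called {\em tubes}.

A set of tubes is {\em nested} if any two of them are comparable or disjoint, and no union of two or more pairwise disjoint ones lies in $\B$. The nested sets form a sphere $\N(\B)$ of dimension $|S|-2$. It is dual to the simple polytope
\[
P_\B=\sum_{B\in\B}{\rm Conv}\{e_i\mid i\in B\},
\]
the {\em nestohedron}. The facet of a tube $B$ has inner normal $e_B=\sum_{i\in B}e_i$ modulo $e_S$. The link of $B$ is a join,
\begin{equation}\label{eq:link}
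{\rm lk}(B)\cong\N(\B|_B)*\N(\B/B),
\end{equation}
where $\B|_B=\{C\in\B\mid C\subseteq B\}$ and $\B/B=\{C\setminus B\mid C\in\B,\ C\not\subseteq B\}$. A tube $D$ of $\B/B$ stands for $D\cup B$ if this set is in $\B$, and for $D$ otherwise. Thus the facet of $B$ is combinatorially $P_{\B|_B}\times P_{\B/B}$.

\medskip
The connected sets of vertices of a connected graph $G$ form a building set. Its nestohedron is the {\em graph associahedron} $P_G$, and its nested complex $\N(G)$ is flag. Two tubes are adjacent in $\N(G)$, or {\em compatible}, if they are comparable, or disjoint and not joined by an edge. The cycle on $\Z_n$ gives the cyclohedron $W_n$, and its tubes are the cyclic intervals $[i,j)=\{i,i+1,\dots,j-1\}$, $i\neq j$.

For a non-empty set $Q$ of vertices, let $G(Q)$ be the graph on $Q$ in which two vertices are adjacent if $G$ contains a path between them with no inner vertex in $Q$. Applying (\ref{eq:link}) to the vertices outside $Q$, one at a time, shows that $P_{G(Q)}$ is combinatorially a face of $P_G$. By (\ref{eq:link}) the same holds for the graph associahedron of any connected induced subgraph.

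\subsection{The standard realization}

Call $\B$ {\em circular} if all its tubes are cyclic intervals for some cyclic order on $S$. A connected graph has a circular building set exactly when it is a path or a cycle. The `if' part of the following observation is well known \cite{LP,EKM}, and the converse is close to \cite{H}.

\begin{prop}\label{prop:affine}
The polytope $P_\B$ is affinely isomorphic to some $Lip(\rho)$ if and only if $\B$ is circular.
\end{prop}

\begin{pf}
Let $n=|S|\geqslant2$. An affine isomorphism exists if and only if some linear isomorphism $L:\R^S/\R e_S\to V_0(X)$ sends each $e_B$ to a positive multiple of a root. The only linear relation among the $L(e_i)$ is that their sum is zero. So their arcs must form a directed cycle through all $n$ points. After relabeling and rescaling, $L(e_i)=e_{i,i+1}$ for $i\in\Z_n$. For this map, $L(e_B)$ is a multiple of a root exactly when $B$ is a cyclic interval.
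\end{pf}

\section{Graph associahedra of Lipschitz type}

The {\em net} is the graph formed by a triangle and three pendant vertices, one attached to each vertex of the triangle. Let $K_4^-$ be the complete graph $K_4$ with one edge removed.

\begin{theorem}\label{thm:A}
For a connected graph $G$ the following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $P_G$ is of Lipschitz type.
\item[{\rm(2)}] All faces of $P_G$ of dimension at most $5$ are of Lipschitz type.
\item[{\rm(3)}] No graph $G(Q)$ is isomorphic to $K_4$, $K_4^-$ or the net.
\item[{\rm(4)}] $G$ is a path, a cycle, or is obtained from a path by adding a vertex joined to one vertex or to two consecutive vertices.
\end{enumerate}
\end{theorem}

An arbitrary graph associahedron is therefore of Lipschitz type if and only if every component of the graph satisfies (4). The proof occupies the next three subsections.

\subsection{An explicit quasi-metric for trees with three legs}

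For $p,q\geqslant1$ let $T_{p,q}$ be the path on the integers $-p,\dots,q$, together with a vertex $c$ joined to $0$. It has $n=p+q+2$ vertices. Its tubes are the intervals $[s,t]\subseteq[-p,q]$, the singleton $\{c\}$, and the sets
\[
C_{i,j}=\{c\}\cup[1-i,j-1],\qquad 1\leqslant i\leqslant p+1,\quad 1\leqslant j\leqslant q+1,
\]
with $(i,j)\neq(p+1,q+1)$. Let $X=\{-p,\dots,q+1\}$ and $\alpha[s,t]=e_s-e_{t+1}$. To each tube $B$ we assign a root $\lambda(B)$ and an integer $g(B)$ as follows, where $i\leqslant p$ and $j\leqslant q$.
\[
\begin{array}{c|ccccc}
B&[s,t]&\{c\}&C_{i,j}&C_{i,q+1}&C_{p+1,j}\\ \hline
\lambda(B)&\alpha[s,t]&-\alpha[0,0]&-\alpha[-i,j]&-\alpha[-i,-1]&-\alpha[1,j]\\
g(B)&0&1&1+2i+2j&1+2i&1+2j
\end{array}
\]
The arc $\lambda(B)$ is given the length
\[
h(B)=n^2g(B)+\nu(B),\qquad\mbox{where }\ \nu(B)=|B|\,(n-|B|).
\]
The digraph is strongly connected, since it contains all arcs $k\to k+1$ and the arc $\lambda(C_{p,q})$ from $q+1$ to $-p$.

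\begin{prop}\label{prop:tripod}
If $\rho$ is the shortest path quasi-metric of this digraph, then $Lip(\rho)$ is combinatorially isomorphic to $P_{T_{p,q}}$.
\end{prop}

\begin{pf}
We check the hypothesis of Lemma~\ref{lem:exchange}. In the relations below a tube stands for its root, and empty intervals are omitted. Each relation is of one of two kinds.

A relation of the {\em first kind} is $A+B=(A\cup B)+(A\cap B)$, with $A,B$ incomparable and with equal sums of $g$ on both sides. The sum of $h$ on the left then exceeds that on the right by $2|A\setminus B|\,|B\setminus A|>0$.

In a relation of the {\em second kind} the sum of $g$ drops by at least $1$ from left to right, and the right side has at most three terms. Since $0<\nu\leqslant n^2/4$, the sum of $h$ drops as well.

There are four types of incompatible pairs.

\smallskip\noindent
Case 1: Two intervals $I,J$. The relation $I+J=(I\cup J)+(I\cap J)$ is of the first kind.

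\smallskip\noindent
Case 2: $C_{i,j}$ and $C_{k,l}$ with $i<k$ and $j>l$. If $(k,j)\neq(p+1,q+1)$, the table gives $C_{i,j}+C_{k,l}=C_{k,j}+C_{i,l}$, which is of the first kind. Otherwise
\[
C_{i,q+1}+C_{p+1,l}=C_{i,l}+[0,0],
\]
and the sum of $g$ drops by $1$.

\smallskip\noindent
Case 3: $\{c\}$ and an interval $[s,t]$ containing $0$. Here $\{c\}+[s,t]=[s,-1]+[1,t]$, and the sum of $g$ drops by $1$.

\smallskip\noindent
Case 4: $C_{i,j}$ and an interval $[s,t]$ containing $-i$ or $j$. The table is symmetric under reflection of the path, so we may assume $s\leqslant j\leqslant t\leqslant q$. Put $m=-i$ if $i\leqslant p$, and $m=1$ if $i=p+1$. Then $\lambda(C_{i,j})=-\alpha[m,j]$, and hence
\[
C_{i,j}+[s,t]=[j+1,t]+(e_s-e_m).
\]
The last term is expanded in the following table. Its two middle rows occur only when $m=-i$.
\[
\begin{array}{l|l|l}
\mbox{range}&e_s-e_m&\mbox{drop of }g\\ \hline
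s\leqslant m&[s,m-1]&g(C_{i,j})\\
m<s\leqslant0&C_{i,q+1}+[s,-1]&2j\\
m<s=1&C_{i,q+1}+\{c\}&2j-1\\
s\geqslant2&C_{i,s-1}&2(j-s+1)
\end{array}
\]
All four relations are of the second kind.
\end{pf}

\subsection{The net has no root realization}

Denote the triangle of the net by $a,b,c$ and the corresponding pendant vertices by $x,y,z$. The subgraph induced on $a,b,c,x$ is the {\em paw}, and the one induced on $a,b,c,x,y$ is the {\em bull}. In this subsection a word such as $acx$ denotes both a tube and its root in a given realization.

\begin{lema}\label{lem:paw}
Every root realization of the nested complex of the paw satisfies
\[
ax=a+x,\qquad bc=b+c=-a,\qquad abc=-ax.
\]
\end{lema}

\begin{pf}
The links of $a$, $abc$ and $x$ are the hexagons
\[
(ab,abc,ac,acx,ax,abx),\quad(a,ab,b,bc,c,ac),\quad(b,bc,c,acx,ax,abx).
\]
Put $u=a$ and $v=abc$. These roots are independent. By (R2) and (R3) for the first two hexagons, $ab+ac-u-v$ lies in $\langle u\rangle\cap\langle v\rangle$, so $ab+ac=u+v$. Opposite vertices of the three hexagons give
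\begin{equation}\label{eq:paw}
ax\in-v+\langle u\rangle,\qquad bc\in-u+\langle v\rangle,\qquad ax+bc\in\langle x\rangle.
\end{equation}

The arcs $u,v$ have no common tail and no common head, since otherwise $u+v$ would not be a sum of two other roots. If they had no common endpoint at all, the only roots in their span would be $\pm u,\pm v$. Then (\ref{eq:paw}) would give $ax=-v$, $bc=-u$ and $u+v\in\langle x\rangle$, although $u+v$ is not a multiple of a root.

So the two arcs are consecutive, and the roots in their span are $\pm u,\pm v,\pm(u+v)$. By (\ref{eq:paw}), $ax\in\{-v,-u-v\}$ and $bc\in\{-u,-u-v\}$. Since $ax\neq bc$ and $ax+bc$ is a multiple of a root, we get $ax=-v$, $bc=-u$ and $x=\pm(u+v)$. By (R1), $x=-u-v$, and so $ax=a+x$. Finally, the last two hexagons show that $b+c-bc\in\langle v\rangle\cap\langle x\rangle=0$.
\end{pf}

\begin{lema}\label{lem:bull}
Every root realization of the nested complex of the bull satisfies
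\[
by=b+y,\qquad ab=-c,\qquad acx=-b.
\]
\end{lema}

\begin{pf}
We use the symmetry $(a,x)\leftrightarrow(b,y)$ of the bull. By (\ref{eq:link}), the links of $x$, $abcy$ and $a$ are nested complexes of paws. In the link of $x$ the triangle is represented by $b,ax,c$, and in the link of $a$ by $ab,ax,ac$. In both cases the pendant vertex $y$ is attached to the first of the three. Lemma~\ref{lem:paw} gives
\begin{align}
by\equiv b+y,\quad b+ax+c\equiv0,\quad acx\equiv-b,\quad abcx\equiv-by&\pmod{x},\label{eq:b1}\\
by\equiv b+y&\pmod{abcy},\label{eq:b2}\\
acx\equiv-ab&\pmod{a}.\label{eq:b3}
\end{align}

The set $\{x,y,by\}$ is nested, so the last congruence in (\ref{eq:b1}) shows that $abcx$ and $y$ are independent. By symmetry $abcy$ and $x$ are independent. Now (\ref{eq:b1}) and (\ref{eq:b2}) give $by=b+y$, and by symmetry $ax=a+x$. It follows from (\ref{eq:b1}) and its mirror image that $a+b+c\in\langle x\rangle\cap\langle y\rangle=0$.

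The nested set $\{x,y,ax,acx\}$ spans $\langle x,y,a,b\rangle$, so $a,b,x,y$ is a basis. By (\ref{eq:b3}) and (\ref{eq:b1}) we have $ab-a-b\in\langle a,x\rangle$. By symmetry this vector also lies in $\langle b,y\rangle$. Hence $ab=a+b=-c$. Using (\ref{eq:b1}) and (\ref{eq:b3}) once more, $acx+b\in\langle x\rangle\cap\langle a\rangle=0$.
\end{pf}

\begin{prop}\label{prop:net}
The nested complex of the net has no root realization.
\end{prop}

\begin{pf}
Suppose that it has one. The links of $x$, $y$ and $z$ are nested complexes of bulls. In the link of $z$ the role of $c$ is played by $cz$, and Lemma~\ref{lem:bull} gives
\[
by\equiv b+y,\qquad acxz\equiv-b\pmod{z}.
\]
Exchanging $(a,x)$ with $(c,z)$ gives the same congruences modulo $x$. As $x$ and $z$ are independent, $by=b+y$ and $acxz=-b$.

In the link of $y$, the vertex of the triangle without a pendant vertex is represented by $by$. So the second relation of Lemma~\ref{lem:bull} reads $ac\equiv-by\pmod y$. Therefore $ac\equiv-b=acxz\pmod y$. This is impossible, because $\{y,ac,acxz\}$ is nested and its roots are independent.
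\end{pf}

\subsection{Proof of Theorem~\ref{thm:A}}

$(4)\Rightarrow(1)$. Cycles are covered by \cite{JJZ} (see also Section~\ref{sec:concave}), and paths are induced subgraphs of cycles. A path with a new vertex joined to one of its vertices is a path or some $T_{p,q}$, so Proposition~\ref{prop:tripod} applies. A path with a new vertex joined to two consecutive vertices is $T_{p,q}(Q)$, where $Q$ consists of all vertices except $0$. Its graph associahedron is a facet of $P_{T_{p,q}}$.

\medskip\noindent
$(1)\Rightarrow(2)$. Faces inherit the Lipschitz type.

\medskip\noindent
$(2)\Rightarrow(3)$. The $3$-polytopes $P_{K_4}$ and $P_{K_4^-}$ have $14$ and $13$ facets, while a $3$-dimensional $Lip(\rho)$ has at most $12$. The net gives a $5$-polytope, which is excluded by Proposition~\ref{prop:net}.

\medskip\noindent
$(3)\Rightarrow(4)$. A connected set of vertices has at most three neighbors outside it, since four of them would form a set $Q$ with $G(Q)=K_4$. In particular all degrees are at most $3$.

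Suppose that $G$ contains a cycle $C$ of length at least $4$ and $G\neq C$. Then there is an edge $vw$ not in $C$ with $v\in C$. Let $v',v''$ be the neighbors of $v$ along $C$. If $w\in C$, take $Q=\{v,w,v',v''\}$. If $w\notin C$, take $Q=\{u,w,v',v''\}$ with $u\in C\setminus\{v,v',v''\}$. In both cases $G(Q)$ has at least five edges, contrary to (3).

We may thus assume that all cycles of $G$ are triangles. By the degree bound they are pairwise disjoint, and all other edges are bridges. Call a {\em node} a triangle, or a vertex of degree $3$ lying in no triangle. Suppose there are at least two nodes, and take a shortest path joining two different ones. It consists of bridges and both of its ends have degree $3$. So it has four distinct outside neighbors, which is impossible.

If there is no node, $G$ is a path. If there is one node, delete it if it is a vertex, and delete its edges if it is a triangle. Three paths remain. If each had at least two vertices, then the two vertices of each path nearest to the node would form a set $Q$ with $G(Q)$ the net. So one of the three paths is a single vertex, and $G$ is as in (4). \hfill$\square$

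\section{The cyclohedron among nestohedra}

In this section we keep the strict triangle inequality of \cite{JJZ} and allow arbitrary building sets, connected or not.

\begin{theorem}\label{thm:B}
For a strict quasi-metric $\rho$ on $n\geqslant2$ points the following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $Lip(\rho)$ is combinatorially isomorphic to a nestohedron.
\item[{\rm(2)}] $Lip(\rho)$ is combinatorially isomorphic to $W_n$.
\item[{\rm(3)}] The points can be labeled by $\Z_n$ so that, for all distinct $i,j,k,l$ in this cyclic order,
\begin{align}
\rho(i,l)+\rho(j,k)&<\rho(i,k)+\rho(j,l),\label{eq:m1}\\
\rho(i,j)+\rho(k,l)&<\rho(i,l)+\rho(k,j).\label{eq:m2}
\end{align}
\end{enumerate}
In this case the normal fan of $Lip(\rho)$ is the standard one, given by $[i,j)\mapsto e_{ij}$.
\end{theorem}

Since $W_n$ has $n(n-1)$ facets, (2) forces $\rho$ to be strict. So the theorem describes all quasi-metrics of cyclohedral type.

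The support functions of polytopes with the standard normal fan are known for every nestohedron \cite{PPP}, and (\ref{eq:m1}) is the strict form of the polypositroid inequality of \cite{LP}. The new point is that no other fan and no other nestohedron can occur.

\begin{prop}\label{prop:rigid}
Let $\B$ be a connected building set on $S$, $|S|=n\geqslant2$, and let $\lambda$ be a root realization of $\N(\B)$ that uses all roots. Then $S$ and $X$ can be labeled by $\Z_n$ so that the tubes are exactly the cyclic intervals $[i,j)$, $i\neq j$, and $\lambda([i,j))=e_{ij}$.
\end{prop}

\begin{pf}
We identify tubes with their arcs and write $xy$ for $e_{xy}$. We start with two observations.
\begin{enumerate}
\item[(a)] Arcs $xy$ and $yz$ are not adjacent in $\N(\B)$. This follows from (R1), since their sum is zero or a root.
\item[(b)] Two arcs with a common tail, or a common head, are adjacent. Indeed, write their sum as a positive combination of the arcs of a face. By (a) no point is both a head and a tail in this face, so nothing cancels. The face therefore consists of the two given arcs.
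\end{enumerate}

We claim that for each tube $B$ with arc $xy$, the arcs of the singletons in $B$ form a directed path from $x$ to $y$. We use induction on $|B|$, the case $|B|=1$ being trivial.

Let $|B|\geqslant2$ and write the link of $B$ as $K_1*K_2$, as in (\ref{eq:link}). The vertices of $K_1$ are the tubes properly contained in $B$. Non-adjacent vertices of a join lie in the same factor. For $z\notin\{x,y\}$, the arcs $xz$ and $zy$ are in the link by (b), and in the same factor by (a). Let $Z$ be the set of those $z$ for which this factor is $K_1$.

By (a), every other vertex of the link is an arc $zw$ with $z,w\notin\{x,y\}$, and it is adjacent neither to $xz$ nor to $wy$. If it lies in $K_1$, then $z,w\in Z$. So all tubes contained in $B$ are arcs between points of $Y=Z\cup\{x,y\}$. A maximal face of $K_1$ together with $B$ gives $|B|$ independent arcs. Hence $|Y|\geqslant|B|+1$, and in particular $Z\neq\emptyset$.

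By induction, for each $z\in Z$ the singletons in $B$ contain directed paths from $x$ to $z$ and from $z$ to $y$. These $|B|$ arcs thus connect $Y$, and since $|Y|\geqslant|B|+1$ they form a tree on $Y$. A directed walk in an oriented tree is a path. So the unique path from $x$ to $y$ in this tree is directed and passes through every $z\in Z$. It is therefore the whole tree, which proves the claim.

Every arc is a tube, so by the claim the $n$ singletons form a strongly connected digraph on $n$ points. Such a digraph is a directed cycle. Label its points consecutively by $\Z_n$, and give the label $i$ to the element of $S$ with arc $i\to i+1$. By the claim, the tube with arc $ij$ is $[i,j)$.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{thm:B}:} The implication $(2)\Rightarrow(1)$ is trivial.

Assume (1). The normal fan of $Lip(\rho)$ is a root realization that uses all roots. By observation (a) above, the graph of non-adjacent pairs of arcs is connected, so $Lip(\rho)$ is not a non-trivial product. We may therefore take the building set to be connected, and Proposition~\ref{prop:rigid} shows that the normal fan is the standard one.

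The two arcs on the left of (\ref{eq:m1}) correspond to compatible tubes, and the two on the right do not. At a point $f\in Lip(\rho)$ where the first two inequalities are tight, at least one of the other two is strict. Both pairs of roots have the same sum, and (\ref{eq:m1}) follows. The same argument gives (\ref{eq:m2}). This proves (3).

Assume (3), and apply Lemma~\ref{lem:exchange} with $\lambda([i,j))=e_{ij}$ and $h([i,j))=\rho(i,j)$. Tubes whose arcs have a common tail or a common head are comparable. If the head of one arc is the tail of the other, we use the strict triangle inequality, or $\rho(i,j)+\rho(j,i)>0$. An incompatible pair with four distinct endpoints has the form $[i,k),[j,l)$ or $[i,l),[k,j)$, with $i,j,k,l$ in cyclic order. These pairs are covered by (\ref{eq:m1}) and (\ref{eq:m2}). So (2) holds. \hfill$\square$

\section{General nestohedra}\label{sec:general}

One might hope that the equivalence of (1) and (2) in Theorem~\ref{thm:A} extends to all nestohedra, perhaps with a larger constant in place of $5$. It does not.

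\begin{theorem}\label{thm:C}
For every $k\geqslant7$ there is a $k$-dimensional nestohedron that is not of Lipschitz type, although all its proper faces are.
\end{theorem}

\begin{pf}
Let $S=\Z_k\cup\{\infty\}$, and let $\B$ consist of $S$, the singletons, and the sets
\[
Y_i=S\setminus\{i\},\qquad Z_i=S\setminus\{i,i+1\},\qquad i\in\Z_k.
\]
This is a building set. The contraction $\B/\{i\}$ is circular for the order $i+1,\dots,i-1,\infty$, and $\B/\{\infty\}$ is circular for the usual order on $\Z_k$. In all other restrictions and contractions in (\ref{eq:link}), every tube is a singleton or the complement of one. By Proposition~\ref{prop:affine} all facets, and hence all proper faces, are of Lipschitz type.

Suppose that $\N(\B)$ has a root realization. Let $x_i,w,y_i,z_i$ be the roots of $\{i\},\{\infty\},Y_i,Z_i$. The singletons of $\Z_k$ form a maximal nested set, so the $x_i$ are a basis of the root lattice. Coordinates will refer to this basis.

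For a $3$-element set $T\subset\Z_k$, the singletons outside $T$ form a nested set. Let $L_T$ be the span of their roots. A vector lies in $L_T$ exactly when its coordinates on $T$ are a multiple of those of $w$. The link of this nested set is a hexagon, in which the tubes $Y_a$, $a\in T$, are pairwise non-adjacent. The vertex opposite to $Y_a$ is $Z_i$ if $T\setminus\{a\}=\{i,i+1\}$, and it is $\{a\}$ if the elements of $T\setminus\{a\}$ are not consecutive.

\smallskip\noindent
Step 1: If $T$ has no consecutive elements, (R3) gives $\sum_{a\in T}x_a\in L_T$. So the coordinates of $w$ are constant on $T$. As $k\geqslant7$, this applies to $\{i,i+2,i+4\}$ and $\{i,i+2,i+5\}$ for every $i$, and all coordinates of $w$ are equal. Roots are primitive vectors of the lattice, so (R1) gives $w=-\sum_ix_i$. Hence $w$ and the $x_i$ form a directed cycle. Moreover, for every $T$, the space $L_T$ consists of the vectors whose coordinates are constant on $T$.

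\smallskip\noindent
Step 2: Given $b\neq a$, choose $c\notin\{a,b-1,b,b+1\}$ and let $T=\{a,b,c\}$. By (R3), $y_a+x_a\in L_T$. Since $b$ is arbitrary, $y_a\equiv-x_a\pmod w$. Next, for each $T=\{a,a+1,b\}$ the vertex $Z_a$ lies between $Y_a$ and $Y_{a+1}$, so $z_a-y_a-y_{a+1}\in L_T$. Again $b$ is arbitrary, and therefore
\[
z_a\equiv-x_a-x_{a+1}\pmod w\qquad\mbox{for all }a\in\Z_k.
\]

\noindent
Step 3: Contract the arc $w$. The $x_i$ now form a directed $k$-cycle, and by Step~2 the arcs $x_a$ and $x_{a+1}$ are consecutive on it for every $a$. These are all $k$ consecutive pairs. So on the original cycle $w$ lies between $x_a$ and $x_{a+1}$ for some $a$. For this $a$, the only root congruent to $-x_a-x_{a+1}$ modulo $w$ is $-(x_a+w+x_{a+1})$. Thus $z_a=\sum_{j\neq a,a+1}x_j$, which contradicts (R1).
\end{pf}

\section{Concluding remarks}\label{sec:concl}

\subsection{Concave functions of the clock quasi-metric}\label{sec:concave}

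Let $d(i,j)=|[i,j)|$ for $i\neq j$ and $d(i,i)=0$. Let $\varphi$ be strictly increasing and strictly concave on $\{0,\dots,n-1\}$, with $\varphi(0)=0$. Then $\rho=\varphi\circ d$ is a strict quasi-metric. Concavity gives (\ref{eq:m1}) and monotonicity gives (\ref{eq:m2}), so $Lip(\rho)$ is a cyclohedron. The explicit quasi-metric of \cite{JJZ} has this form. So does the candidate $d-\epsilon d^2$ mentioned in \cite[Section~6]{JJZ}, for $0<\epsilon<1/(2n-3)$.

\subsection{Triangulations of the root polytope}

A triangulation of the boundary of the root polytope ${\rm Conv}\{e_{ij}\}$, without new vertices, is a root realization that uses all roots. Proposition~\ref{prop:rigid} does not assume regularity. Hence, up to a permutation of coordinates, the cyclohedral triangulation of \cite{EHR,JJZ} is the only such triangulation that is isomorphic to a nested complex.

\subsection{The remaining case}

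The nestohedra that arise from quasi-metrics are now known in three cases: up to affine isomorphism (Proposition~\ref{prop:affine}), and up to combinatorial isomorphism if the building set comes from a graph (Theorem~\ref{thm:A}) or the quasi-metric is strict (Theorem~\ref{thm:B}). We leave the following open.

\begin{problem}
Characterize all building sets $\B$ for which $P_\B$ is of Lipschitz type.
\end{problem}

By Proposition~\ref{prop:tripod} the answer is larger than the class of circular building sets, and by Theorem~\ref{thm:C} it cannot be given by a finite list of forbidden faces.

\end{document}
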